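\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\An}{\operatorname{An}}
\newcommand{\fam}{\operatorname{fam}}

\begin{document}

\title{Guaranteed Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Causation need not produce correlation. When must it? The independences that a causal graph guarantees are exactly its d-separations. We ask which \emph{dependences} it guarantees when every link matters but faithfulness is not assumed. Earlier criteria address what can be derived from a list of axioms. We determine what is true of all distributions, for every statement with a single variable on one side. We give two necessary and sufficient criteria, both checkable in polynomial time: one for distributions with positive densities and one for arbitrary distributions. The first yields dependences that no derivation from the graphoid axioms can reach. Statements with sets on both sides are settled in the positive, unconfounded case.

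\medskip
\noindent\textbf{JEL codes}: C12, C14

\smallskip
\noindent\textbf{Keywords}: causal minimality, faithfulness, directed acyclic graphs, conditional independence, Markov boundaries
\end{abstract}

\section{Introduction}

A drug raises blood pressure through one channel and lowers it through another. A central bank offsets the shocks that would have moved inflation. A message is added to a secret key and becomes noise. In each case a cause is at work and the data show no association. Can every association be made to vanish in this way? If some cannot, can we tell which by looking at the causal graph?

The matching question about independence has a classical answer. A conditional independence holds in every distribution generated by a directed acyclic graph (DAG) if and only if it is a d-separation (Verma and Pearl, 1990a; Geiger and Pearl, 1990). Dependence is usually handled by assuming \emph{faithfulness}, which declares that no other independence holds. A much weaker assumption is \emph{minimality}: each link makes a difference to the mechanism it enters. Minimality already guarantees some dependences. Bouckaert (1995) studied those that follow from the graphoid axioms. These axioms do not capture all the laws of probability, so his work leaves open which dependences actually hold in every distribution.

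We answer this question for all DAGs and all statements of the form ``$y$ depends on the set $X$ given $Z$.'' These include every pairwise test of constraint-based causal discovery and every test of a candidate Markov blanket. With positive densities, the answer comes from a pruning procedure (Theorem~\ref{thm:main}). It deletes the variables that cannot help to cancel a link, and the dependence is guaranteed when some link is left with nothing to cancel it. The procedure goes strictly beyond the graphoid axioms (Theorem~\ref{thm:axioms}). Without positivity fewer dependences are guaranteed, and one d-separation test per link finds them all (Theorem~\ref{thm:general}).

When both sides of the statement are sets, our answer is partial. Theorem~\ref{thm:sets} gives an exact criterion under positivity, provided that no variable on either side is confounded. The remaining two-sided cases are left open.

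\medskip

Section~\ref{sec:lit} discusses the literature, and Section~\ref{sec:example} works through an example. Section~\ref{sec:model} gives the definitions. The results are in Sections~\ref{sec:positive} and~\ref{sec:general}, and Section~\ref{sec:app} applies them. Section~\ref{sec:disc} describes their limits. The longer proofs are in Appendix~\ref{sec:proofs}.

\section{Related Literature}\label{sec:lit}

\paragraph{Reading dependences from graphs.}
The closest work is Bouckaert (1995), who introduced ``coupling'' criteria for minimal undirected and directed independence maps. Pe\~na (2007) treats polytrees under the additional axioms of composition and weak transitivity, and Pe\~na (2013) treats covariance graphs. Completeness in this literature is relative to a system of axioms. Our notion is that of Geiger and Pearl (1990): whenever the criterion fails, we construct a distribution in which the dependence fails. Theorem~\ref{thm:axioms} shows that the two notions differ.

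Faller and Janzing (2026) draw the same distinction, between tests that are redundant for all distributions and tests that are redundant by the graphoid axioms. They regard the former as the notion of interest, but use the latter because it is decidable. Section~\ref{sec:app} decides the former for graphs learned from a variable order.

\paragraph{Failures of faithfulness.}
Zhang and Spirtes (2008) study which failures are detectable, Uhler et al.\ (2013) measure how common near-failures are, and Sadeghi (2017) characterizes the distributions that are faithful to some graph. Drton et al.\ (2024) study the consequences of one extra independence in a linear Gaussian DAG model. We impose no functional form. General implication problems for conditional independence have no finite axiomatization (Studen\'y, 1992) and are undecidable (Li, 2023), so the existence of an algorithm is not automatic here.

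\paragraph{Omitted variables.}
We use the district factorization of Tian and Pearl (2002). Alternating between removing childless variables and removing districts is their device. It also generates the constraints found by Robins (1986) and Verma and Pearl (1990b); see Richardson et al.\ (2023). We show that a suitable version preserves an \emph{unfaithful} independence, and that it finds every obstruction to one. Combining counterexamples by independent products is a standard step, used by Geiger and Pearl (1990).

\section{Illustrative example}\label{sec:example}

Suppose family background $u$ affects schooling $y$, schooling affects the first job $c$, the first job affects the current job $x$, and the current job affects wealth $z$. Background also affects wealth directly. Unrecorded ability $\ell$ affects both the first job and wealth. Figure~\ref{fig:example} shows the graph. Every link matters, and the joint density is positive.

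\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node (u) at (0,0) {$u$}; \node (y) at (1.8,0) {$y$};
\node (c) at (3.6,0) {$c$}; \node (x) at (5.4,0) {$x$};
\node (z) at (7.2,0) {$z$}; \node[dashed] (l) at (5.4,1.2) {$\ell$};
\draw[->] (u)--(y); \draw[->] (y)--(c); \draw[->] (c)--(x); \draw[->] (x)--(z);
\draw[->] (u) to[bend right=22] (z);
\draw[->,dashed] (l)--(c); \draw[->,dashed] (l)--(z);
\end{tikzpicture}
\caption{Schooling and wealth.}\label{fig:example}
\end{figure}

Among people of equal wealth, could schooling be unrelated to background? It could. Conditioning on wealth opens the path $y\to c\to x\to z\leftarrow u$, which may cancel the link $u\to y$. Schooling could even be independent of background and first job jointly.

Now record the current job as well, and suppose that $y\perp\{u,c,x\}\mid z$. The density of the recorded variables is
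\[
p(u)\,p(y\mid u)\,p(x\mid c)\int p(\ell)\,p(c\mid y,\ell)\,p(z\mid x,u,\ell)\,d\ell ,
\]
and the independence says that it equals $f(u,c,x,z)\,g(y,z)$. Divide both expressions by $p(u)p(x\mid c)$ and integrate over $c$. The second keeps its form. The first becomes $p(y\mid u)$ times a function that does not involve $y$. Hence $p(y\mid u)$ does not depend on $u$, a contradiction.

No choice of mechanisms can therefore produce this independence, although the cancelling path is still open. Our main theorem says that steps of this kind account for every guaranteed dependence of one variable on a set.

\section{Model}\label{sec:model}

\subsection{Setup}

\paragraph{Graphs and distributions.}
Let $G$ be a DAG on a finite set $V$ of variables. We write $\pa(v)$ for the parents of $v$, and $\An(A)$ for $A$ together with its ancestors. The \emph{head} of the link $u\to v$ is $v$. Variables take values in standard Borel spaces, which are not fixed in advance. In particular, a variable may be a vector.

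A distribution is \emph{Markov} if every d-separation of $G$ holds in it as a conditional independence. It is \emph{positive} if it has a strictly positive density with respect to a product of $\sigma$-finite measures.

\begin{definition}[Minimality]
A link $u\to v$ is \emph{essential} in a distribution if $v\not\perp u\mid\pa(v)\setminus\{u\}$. A distribution is \emph{minimal} if it is Markov and every link is essential in it.
\end{definition}

Equivalently, the distribution is Markov for $G$ and for no graph obtained by deleting links. In other words, $G$ is a minimal independence map.

\begin{definition}[Guaranteed dependence]
Let $X,Y,Z\subseteq V$ be disjoint, with $X$ and $Y$ nonempty. The dependence $X\not\perp Y\mid Z$ is \emph{guaranteed} if it holds in every positive minimal distribution. It is \emph{guaranteed outright} if it holds in every minimal distribution.
\end{definition}

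\paragraph{Recorded and omitted variables.}
Given such a statement, the variables in $O=X\cup Y\cup Z$ are \emph{recorded} and those in $L=V\setminus O$ are \emph{omitted}. A link of $G$ is \emph{crossing} if it has one end in $X$ and the other in $Y$. It is \emph{clean} if its head has no omitted parent.

\subsection{Projections and districts}

The \emph{latent projection} $H$ is a graph on $O$. It contains $a\to b$ if $G$ has a directed path from $a$ to $b$ whose interior vertices are all omitted. It contains $a\leftrightarrow b$, for $a\ne b$, if some omitted variable has such a path to each of $a$ and $b$. We speak of $H$-parents and $H$-children for its directed links.

For $S\subseteq O$, let $\fam(S)$ consist of $S$ and the $H$-parents of its members. The \emph{districts} of $S$ are its connected components under the bidirected links that have both ends in $S$. The head of a clean crossing link has no bidirected links, so it is a district by itself.

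\section{Guaranteed dependence}\label{sec:positive}

\subsection{One link at a time}

An independence conflicts with minimality only if it conflicts with one particular link.

\begin{lemma}\label{lem:link}
The dependence $X\not\perp Y\mid Z$ is guaranteed if and only if some clean crossing link is inessential in every positive Markov distribution with $X\perp Y\mid Z$. The same holds for dependence guaranteed outright, with ``positive'' deleted.
\end{lemma}

\begin{proof}
Sufficiency is immediate. For necessity, call a Markov distribution a \emph{witness} for a link if $X\perp Y\mid Z$ holds in it and the link is essential. Suppose every link has a witness. Draw from the witnesses independently, and let each variable be the tuple of its values. A conditional independence holds in this product exactly when it holds in every factor. So the product is minimal and satisfies $X\perp Y\mid Z$. It is positive if the factors are.

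It remains to give a positive witness for a link $u\to v$ that is not crossing or not clean. Let $\mu$ be the standard normal law, or the uniform law on $\{-1,1\}$. Draw all variables other than $v$ independently from $\mu$.

If the link is not crossing, give $v$ the conditional $\mu$-density $1+\tanh u\tanh v$. One of $X$ and $Y$ contains neither $u$ nor $v$, and that set is independent of all other variables.

If the link is crossing and $v$ has an omitted parent $\ell$, use $1+\tanh u\tanh v\tanh\ell$. Integrating over $\ell$ shows that the recorded variables are mutually independent. In both cases the link is essential.
\end{proof}

\subsection{One variable against a set}

Let $Y=\{y\}$. The following procedure keeps the variables that can take part in a cancellation.

\begin{definition}[Core]
Start with $S=O$ and apply these rules until neither applies.
\begin{enumerate}[label=(R\arabic*),nosep]
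\item Delete a variable of $X\cap S$ that has no $H$-child in $S$.
\item Delete a district of $S$ that contains neither $y$ nor an $H$-child of $y$.
\end{enumerate}
The resulting set $S^*$ is the \emph{core}.
\end{definition}

The core contains $y$ and does not depend on the order of deletions. Indeed, if neither rule applies to $T$ and $T\subseteq S$, then neither rule deletes a member of $T$ from $S$. So the core is the largest set to which neither rule applies.

\begin{theorem}\label{thm:main}
The dependence $y\not\perp X\mid Z$ is guaranteed if and only if a clean link, in either direction, joins $y$ to some $x\in X$ with $x\notin\fam(S^*\setminus\{y\})$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

There are at most $|V|$ deletions, so the criterion can be checked in polynomial time. The proof of sufficiency repeats the divisions and integrations of Section~\ref{sec:example}. The proof of necessity builds a Gaussian model in which the stopping conditions of (R1) and (R2) are exactly what is needed to solve the cancellation equations.

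\begin{example}[Schooling, continued]\label{ex:school}
Let $X=\{u,c,x\}$ and $Z=\{z\}$. The districts are $\{u\}$, $\{y\}$, $\{x\}$ and $\{c,z\}$. Rule (R2) deletes $u$ and $x$, then (R1) deletes $c$, and then (R2) deletes $z$. The core is $\{y\}$, and the link $u\to y$ guarantees the dependence.

If $x$ is omitted, $H$ contains $c\to z$ and the core is $\{y,c,z\}$. Now $u\in\fam(\{c,z\})$, and the link $y\to c$ is not clean. So $y\perp\{u,c\}\mid z$ is possible.
\end{example}

For two variables the criterion takes a familiar form. Its sufficiency goes back to the coupling criterion of Bouckaert (1995). The new part is that every other pairwise dependence fails in some positive minimal distribution.

\begin{corollary}\label{cor:pairs}
The dependence $u\not\perp v\mid Z$ is guaranteed if and only if, possibly after swapping $u$ and $v$,
\begin{enumerate}[nosep]
\item $G$ contains $u\to v$ and $\pa(v)\subseteq Z\cup\{u\}$; and
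\item $Z$ d-separates $u$ and $v$ once this link is deleted.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition 1 is necessary by Lemma~\ref{lem:link}. Assume it, and take $y=v$ and $X=\{u\}$. Rule (R1) never applies, so $S^*\setminus\{v\}$ is the union of the districts of $O$ that contain an $H$-child of $v$. Hence $u\in\fam(S^*\setminus\{v\})$ exactly when $H$ has a path between $v$ and $u$, other than $u\to v$, whose interior vertices are all colliders. Latent projection preserves separation, and $Z$ contains every other recorded variable. Such a path therefore exists exactly when condition 2 fails.
\end{proof}

\subsection{The axioms are not enough}

A \emph{graphoid} is a set of independence statements closed under symmetry, decomposition, weak union, contraction and intersection. The d-separations of a DAG form a graphoid, and so do the independences of a positive distribution.

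\begin{theorem}\label{thm:axioms}
Let $G$ be the graph of Figure~\ref{fig:example}. The dependence $y\not\perp\{u,c,x\}\mid z$ is guaranteed. Yet $G$ is a minimal independence map of a graphoid that contains $y\perp\{u,c,x\}\mid z$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:axioms}.
\end{proof}

Any criterion that is valid for all graphoids must therefore miss some guaranteed dependences. The step that the axioms cannot imitate is the division by $p(x\mid c)$.

\subsection{Sets on both sides}

Now let $X$ and $Y$ be arbitrary, and suppose that no bidirected link of $H$ has an end in $X\cup Y$. A \emph{crossing pair} has one member in each of the two sets. Conditioning on a common child can cancel the association within such a pair. If that child lies in $X\cup Y$, it creates a new association, which must be cancelled in turn.

\begin{definition}[Maskable pair]
A crossing pair $\{a,b\}$ is \emph{maskable} if either
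\begin{enumerate}[nosep]
\item some district of $O$ inside $Z$ contains an $H$-child of $a$ and an $H$-child of $b$; or
\item $a$ and $b$ have a common $H$-child $c\in X\cup Y$, and whichever of $\{a,c\}$ and $\{b,c\}$ is crossing is maskable.
\end{enumerate}
\end{definition}

The recursion moves down a topological order, so it can be evaluated in polynomial time.

\begin{theorem}\label{thm:sets}
Suppose no bidirected link of $H$ has an end in $X\cup Y$. Then $X\not\perp Y\mid Z$ is guaranteed if and only if some clean crossing link joins a pair that is not maskable.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sets}.
\end{proof}

When no variable is omitted, the condition says that the two ends of some crossing link have no common child. Such a link is not maskable. If there is no such link, induction from the bottom of the order shows that every crossing link is maskable.

\section{Dependence without positivity}\label{sec:general}

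Exact copies give another way to hide a link. In the chain $u\to v\to z$, Corollary~\ref{cor:pairs} guarantees $u\not\perp v\mid z$. This dependence fails if all three variables equal the same fair bit. A different criterion is needed.

Let $Y=\{y\}$. For a clean crossing link $e=(u\to v)$, define
\[
W_e=\begin{cases}
\pa(v)\setminus\{u\} & \text{if } v=y,\\
(\pa(v)\setminus\{u\})\cap\An(Z\cup\{y\}) & \text{if } u=y.
\end{cases}
\]

\begin{theorem}\label{thm:general}
The dependence $y\not\perp X\mid Z$ is guaranteed outright if and only if, for some clean crossing link $e=(u\to v)$, the set $W_e$ d-separates $u$ from $Z\setminus W_e$ in $G$. The same criterion is exact for distributions with finite state spaces.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:general}.
\end{proof}

The separation holds vacuously when $Z\setminus W_e$ is empty. For two variables, the theorem says that one must condition on the other parents of the head, and that any further controls must be d-separated from the tail by those parents.

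\section{Applications}\label{sec:app}

\subsection{Which tests can check a learned graph?}

Fix an order of the variables. Draw $u\to v$ when $u$ precedes $v$ and the two are dependent given the other predecessors of $v$. A positive distribution gives the test outcomes that produce $G$ exactly when it is minimal for $G$. Faller and Janzing (2026) propose checking such a graph with further pairwise tests. They argue against using tests whose outcomes already follow from the earlier ones by the laws of probability.

For positive distributions, these tests can now be listed exactly. An independence follows if and only if it is a d-separation, since $G$ has faithful Gaussian distributions (Meek, 1995). A dependence follows if and only if it meets the conditions of Corollary~\ref{cor:pairs}. Every other pairwise test can come out either way.

\subsection{Which sets can be Markov boundaries?}

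Fix a recorded set $O$ containing $y$. In a positive distribution there is a unique smallest $Z\subseteq O\setminus\{y\}$ given which $y$ is independent of the rest of $O$. This is the \emph{Markov boundary} of $y$, the target of feature selection. Under faithfulness the graph determines it. Under minimality it may take several values.

\begin{proposition}\label{prop:boundary}
Let $Z\subseteq O\setminus\{y\}$, and compute the core with $X=O\setminus(Z\cup\{y\})$, which may be empty. Then $Z$ is the Markov boundary of $y$ in some positive minimal distribution if and only if no link meets the condition of Theorem~\ref{thm:main} and $Z\subseteq\fam(S^*)$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{Two-sided statements.}
We have no criterion for sets $X$ and $Y$ that both have several members when some of these members are confounded, or when positivity is dropped. Theorems~\ref{thm:main} and~\ref{thm:general} then give sufficient conditions, through decomposition and weak union.

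\paragraph{State spaces.}
The dependences we certify hold whatever the state spaces are. The counterexamples choose their own. Those for Theorems~\ref{thm:main} and~\ref{thm:sets} have smooth positive densities on Euclidean spaces, and those for Theorem~\ref{thm:general} are finite. Requiring positivity and finiteness together, or requiring binary or Gaussian variables, may guarantee further dependences.

\paragraph{Strength of dependence.}
A guaranteed dependence is nonzero but may be small. Detecting it in a finite sample requires additional assumptions.

\section{Conclusion}

Part of the faithfulness assumption follows from minimality alone. For statements about one variable and a set, we have identified that part exactly, with and without positivity. It can be computed in polynomial time, and under positivity it is larger than the graphoid axioms reveal.

\appendix
\section{Proofs}\label{sec:proofs}

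\subsection{Kernels and Gaussian models}

Consider a positive Markov distribution. Replace each reference measure by an equivalent probability measure $\mu_w$. The density is $\prod_{w\in V}p_w$, where $p_w$ is the conditional density of $w$ given its parents. We take versions that are positive and integrate to one for all parent values. Identities below hold almost everywhere. A function is \emph{free of} $a$ if it has a version that does not involve $a$.

For $S\subseteq O$, define
\[
Q_S=\int\prod_{w\in S\cup L}p_w\;d\mu_L .
\]
This is the density of $O$ when each $w\in O\setminus S$ is drawn from $\mu_w$ instead of its own mechanism. It is therefore positive and finite almost everywhere, and $Q_O$ is the original density of $O$. The next lemma is due to Tian and Pearl (2002).

\begin{lemma}\label{lem:Q}
Let $S\subseteq O$.
\begin{enumerate}[nosep]
\item $Q_S$ is free of every variable outside $\fam(S)$.
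\item If $a\in S$ has no $H$-child in $S$, then $Q_{S\setminus\{a\}}=\int Q_S\,d\mu_a$.
\item If $D$ is a district of $S$, then $Q_S=Q_D\,Q_{S\setminus D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_S$ be the set of omitted variables with a directed path into $S$ whose interior is omitted. A variable in $L\setminus L_S$ has no child in $S\cup L_S$. Integrating these variables out in reverse topological order gives
\[
Q_S=\int\prod_{w\in S\cup L_S}p_w\;d\mu_{L_S}.
\]
Every recorded variable in the integrand lies in $\fam(S)$, which proves part 1. In part 2, $a$ appears only in $p_a$. Integrate out $a$, and then $L_S\setminus L_{S\setminus\{a\}}$. In part 3, $L_D$ and $L_{S\setminus D}$ partition $L_S$. The omitted parents of $D\cup L_D$ lie in $L_D$, and likewise for $S\setminus D$, so the integral factorizes.
\end{proof}

In particular, $Q_{\{v\}}$ integrates to one over $v$, and it equals $p_v$ when $v$ has no omitted parent. Say that a positive function \emph{splits at} $\{a,b\}$ if it is the product of a positive function free of $a$ and one free of $b$. Products and quotients of such functions also split.

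\begin{lemma}\label{lem:split}
If $Q_{\{v\}}$ splits at $\{u,v\}$, then it is free of $u$.
\end{lemma}

\begin{proof}
Write $Q_{\{v\}}=FF'$, with $F$ free of $v$ and $F'$ free of $u$. Integration over $v$ gives $F\int F'd\mu_v=1$. Hence $Q_{\{v\}}=F'/\int F'd\mu_v$.
\end{proof}

The next lemma supplies the positive witnesses. For $S\subseteq O$, let
\[
\Omega_S=I+\sum_{a\leftrightarrow b,\ a,b\in S}(e_a-e_b)(e_a-e_b)^\top ,
\]
where the $e_a$ are the unit vectors of $\mathbb R^O$. This matrix is block diagonal. It is the identity outside $S$. On each district of $S$ it is the identity plus the Laplacian of a connected graph, so the inverse of that block has strictly positive entries.

\begin{lemma}\label{lem:gauss}
Let $S\subseteq O$, and attach a real number $\beta_{ad}$ to each link $a\to d$ of $H$. Put $r_a=e_a-\sum_d\beta_{ad}e_d$. There is a nondegenerate Gaussian distribution, Markov for $G$, in which the recorded variables are scalars with precision matrix
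\begin{equation}\label{eq:K}
K_{ab}=r_a^\top\Omega_S^{-1}r_b .
\end{equation}
A clean crossing link $u\to v$ is essential in it if $\beta_{uv}\neq0$.
\end{lemma}

\begin{proof}
To \emph{relay} a value along a directed path, give each interior vertex a new coordinate. It equals the preceding value on the path plus independent $N(0,\delta)$ noise.

For each link $a\to d$ of $H$, relay $a$ along a path that defines the link, and let the result enter $d$ with coefficient $\beta_{ad}$. For each $a\leftrightarrow b$ within $S$, give an omitted variable that defines it a new standard normal coordinate. Relay this coordinate separately to $a$ and to $b$, with coefficients $1$ and $-1$.

Each relay noise enters the equation of only one recorded variable. For small $\delta$, we can therefore give every recorded variable an independent noise of positive variance that brings this private variance to one. An omitted variable with no coordinate is made an independent standard normal.

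Every coordinate is a linear function of coordinates of parents in $G$, plus its own nondegenerate noise. So the distribution is Markov and nondegenerate. The recorded variables satisfy $d=\sum_a\beta_{ad}\,a+\varepsilon_d$ with $\operatorname{Cov}(\varepsilon)=\Omega_S$, which gives \eqref{eq:K}. If $v$ has no omitted parent, its mean given its parents is $\sum_a\beta_{av}\,a$. This proves the last claim.
\end{proof}

In such a model, $X\perp Y\mid Z$ holds exactly when $K_{ab}=0$ for every crossing pair.

\subsection{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:boundary}}\label{app:main}

\begin{lemma}[Pruning preserves the independence]\label{lem:prune}
Suppose $y\perp X\mid Z$ in a positive Markov distribution, and let $g$ be the conditional density of $y$ given $Z$. For every set $S$ reached during the pruning, $Q_S=f_S\,g$ with $f_S$ free of $y$.
\end{lemma}

\begin{proof}
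For $S=O$ this is the assumed independence. Suppose (R1) deletes $x\in X$. As $g$ is free of $x$, part 2 of Lemma~\ref{lem:Q} lets us take $f_{S\setminus\{x\}}=\int f_S\,d\mu_x$. Suppose (R2) deletes $D$. Then $y\notin\fam(D)$, so $Q_D$ is free of $y$. Part 3 lets us take $f_{S\setminus D}=f_S/Q_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Sufficiency.} Let a clean link with head $v$ join $y$ to $x\notin\fam(S^*\setminus\{y\})$. Take a positive Markov distribution with $y\perp X\mid Z$. We first find a set $S$, reached during the pruning, with $v\in S$ and $x\notin\fam(S\setminus\{v\})$.

If $v=y$, take $S=S^*$. If $v=x$, then $x$ is an $H$-child of $y$, so (R2) cannot delete it. Since $x\notin S^*$, it is deleted by (R1). Take the set just before that deletion.

As $\{v\}$ is a district of $S$, Lemmas~\ref{lem:Q} and~\ref{lem:prune} give
\[
p_v=Q_{\{v\}}=f_S\cdot\frac{g}{Q_{S\setminus\{v\}}}.
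\]
The first factor is free of $y$ and the second is free of $x$. By Lemma~\ref{lem:split} the link is inessential, and Lemma~\ref{lem:link} applies.

\medskip
\textbf{Necessity.} By Lemma~\ref{lem:link}, it suffices to find a positive witness for a clean link that joins $y$ to some $x\in X\cap\fam(S^*\setminus\{y\})$. We use Lemma~\ref{lem:gauss} with $S=S^*$. Coefficients not mentioned are zero.

Set $\beta_{yd}=-1$ for each $H$-child $d$ of $y$ in $S^*$. Then $r_y$ is the indicator of $y$ and these children. Let $\rho=\Omega_{S^*}^{-1}r_y$. Because (R2) does not apply to $S^*$, every district of $S^*$ meets the support of $r_y$. Hence $\rho$ is strictly positive on $S^*$ and zero elsewhere. For $a\neq y$, equation \eqref{eq:K} reads
\begin{equation}\label{eq:column}
K_{ay}=\rho_a-\sum_d\beta_{ad}\,\rho_d .
\end{equation}
The vector $\rho$ does not depend on the coefficients in this sum.

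Because (R1) does not apply, each $a\in X\cap S^*$ has an $H$-child $d(a)\in S^*$. Set $\beta_{a,d(a)}=\rho_a/\rho_{d(a)}$. Then $K_{ay}=0$ for every $a\in X$, so $y\perp X\mid Z$. It remains to give the chosen link a nonzero coefficient.

\emph{Case 1: the link is $y\to x$.} If $x$ had been deleted, it would have been by (R1), and then $x\notin\fam(S^*)$. So $x\in S^*$, and $\beta_{yx}=-1$.

\emph{Case 2: the link is $x\to y$ and $x\in S^*$.} Choose $d(x)=y$. Then $\beta_{xy}=\rho_x/\rho_y>0$.

\emph{Case 3: the link is $x\to y$ and $x\notin S^*$.} Then $\rho_x=0$, and $x$ has an $H$-child $d\in S^*\setminus\{y\}$. Set $\beta_{xy}=1$ and $\beta_{xd}=-\rho_y/\rho_d$. By \eqref{eq:column}, $K_{xy}$ remains zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
Suppose $Z$ is the Markov boundary in a positive minimal distribution. Then $y\perp X\mid Z$, so no link meets the condition of Theorem~\ref{thm:main}. Lemma~\ref{lem:prune} gives $g=Q_{S^*}/\int Q_{S^*}d\mu_y$. This is free of all variables outside $\fam(S^*)$, so $Z\subseteq\fam(S^*)$.

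Conversely, assume both conditions. The proof of Theorem~\ref{thm:main} gives a positive minimal distribution with $y\perp X\mid Z$. Take also the Gaussian model built above, before the three cases. For each $z\in Z\setminus S^*$, set $\beta_{zd}=1$ for one $H$-child $d\in S^*$. By \eqref{eq:column}, $K_{ay}$ is now zero for all $a\in X$ and nonzero for all $a\in Z$.

The independent product of the two distributions is positive and minimal. It satisfies $y\perp X\mid Z$, and $y\not\perp z\mid O\setminus\{y,z\}$ for each $z\in Z$. So its Markov boundary is $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:axioms}}\label{app:axioms}

\begin{proof}
The dependence is guaranteed by Example~\ref{ex:school}. To build the graphoid, define a Gaussian distribution $P'$ on $\{u,y,c,x,z\}$ by
\[
u=\varepsilon_1,\quad y=u+\varepsilon_2,\quad c=y+\varepsilon_3,\quad x=c+\varepsilon_4,\quad z=u+y+c+\varepsilon_5,
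\]
with independent standard normal errors. Its precision matrix has $K_{uy}=K_{cy}=K_{xy}=0$, so $y\perp\{u,c,x\}\mid z$. Let $J'$ be its set of independences and $J_G$ the set of d-separations of $G$. We show that $J=J_G\cup J'$ is the required graphoid.

\emph{Step 1: the two sets agree on $\{u,y,c,x\}$.} On these variables, both consist of the separations of the path $u-y-c-x$.

\emph{Step 2: every d-separation that mentions $z$ also mentions $\ell$.} Suppose $\ell$ is not mentioned. The variable $z$ is adjacent to $u$ and $x$, and it is joined to $c$ by $c\leftarrow\ell\to z$. It is joined to $y$ by $y\to c\to x\to z$, unless $c$ or $x$ is conditioned on. In that case $y\to c\leftarrow\ell\to z$ is open. So $z$ cannot be on either side of a d-separation.

If $z$ is conditioned on, the three nonadjacent pairs among $u,y,c,x$ are joined by the open paths
\[
u\to z\leftarrow x,\qquad u\to z\leftarrow\ell\to c,\qquad y\to c\leftarrow\ell\to z\leftarrow x .
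\]

\emph{Step 3: $J$ is a graphoid.} Both $J_G$ and $J'$ are graphoids. So we need only consider a rule with one premise in $J_G\setminus J'$ and the other in $J'\setminus J_G$. By Steps 1 and 2, the former mentions $\ell$, and the latter mentions $z$ but not $\ell$.

The rule is not intersection, whose two premises mention the same variables. So it is contraction, with premises $A\perp B\mid C$ and $A\perp D\mid B\cup C$. The second must be the d-separation, with $\ell\in D$ and $z\in A\cup B\cup C$. As $\ell$ and $z$ are adjacent, $z\in B\cup C$. But given any set containing $z$, the paths
\[
\ell\to c,\qquad \ell\to c\leftarrow y,\qquad \ell\to z\leftarrow x,\qquad \ell\to z\leftarrow u
\]
connect $\ell$ to every possible member of $A$. No such pair of premises exists.

\emph{Step 4: minimality.} For a link $a\to b$, the statement $b\perp a\mid\pa(b)\setminus\{a\}$ is not in $J_G$. If $b\in\{c,z\}$ it mentions $\ell$, so it is not in $J'$. Otherwise it is $y\perp u$ or $x\perp c$, and both fail in $P'$.
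\end{proof}

\subsection{Proof of Theorem~\ref{thm:sets}}\label{app:sets}

\begin{proof}
Fix a topological order. Every district of $O$ is a subset of $Z$ or a single member of $X\cup Y$, and $Q_O=\prod_D Q_D$.

\medskip
\textbf{Sufficiency.} Take a positive Markov distribution with $X\perp Y\mid Z$. We claim that if a crossing pair $\{a,b\}$ is not maskable and $a$ precedes $b$, then $Q_{\{b\}}$ is free of $a$. We argue by induction on $b$, starting from the end of the order.

Consider a district $D\neq\{b\}$. If $\fam(D)$ misses $a$ or $b$, then $Q_D$ is free of that variable. This covers $D=\{a\}$. It also covers every $D\subseteq Z$, because the pair is not maskable. In the remaining case $D=\{c\}$, for a common $H$-child $c\in X\cup Y$. The crossing pair that $c$ forms with $a$ or $b$ is not maskable, and $c$ comes after $b$. By induction, $Q_D$ is again free of $a$ or of $b$.

The density $Q_O$ splits at $\{a,b\}$, and so does every factor other than $Q_{\{b\}}$. Hence $Q_{\{b\}}$ splits, and Lemma~\ref{lem:split} proves the claim. For a clean link $a\to b$ we have $Q_{\{b\}}=p_b$, so the link is inessential.

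\medskip
\textbf{Necessity.} We build a witness for a clean crossing link $u\to v$ whose ends are maskable. Follow the definition of maskability from $\{u,v\}$ through successive common children, until it ends at a district $D\subseteq Z$. Apply Lemma~\ref{lem:gauss} with $S=D$, starting with $\beta_{uv}=1$ and all other coefficients zero.

We maintain that the current pair $\{a,b\}$ is the only crossing pair with a nonzero entry in $K$. Call this entry $\kappa$. Initially $\kappa=K_{uv}=-1$.

Suppose the next step is a common child $c$. It comes after all variables used so far. Set $\beta_{ac}=1$ and $\beta_{bc}=-\kappa$. By \eqref{eq:K}, the only off-diagonal entries that change are those that become
\[
K_{ab}=0,\qquad K_{ac}=-1,\qquad K_{bc}=\kappa .
\]
Exactly one of the last two pairs is crossing, and it is the new current pair.

At the final step, let $d,d'\in D$ be $H$-children of $a$ and $b$ respectively. Set $\beta_{ad}=1$ and $\beta_{bd'}=-\kappa/(\Omega_D^{-1})_{dd'}$. This makes $K_{ab}=0$ and changes no other crossing entry. Now $X\perp Y\mid Z$ and $\beta_{uv}\neq0$, so Lemma~\ref{lem:link} completes the proof.
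\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}

We use the standard walk form of d-connection (Shachter, 1998). Two variables outside $W$ are d-connected given $W$ if and only if some walk joins them on which every collider occurrence is in $W$ and every other occurrence is outside $W$. Each vertex of such a walk lies in $\An(W)$, or is an endpoint or an ancestor of one.

\begin{proof}
Fix a clean crossing link $e=(u\to v)$. Write $R=\pa(v)\setminus\{u\}$, $W=W_e$ and $Z'=Z\setminus W$. Then $W\subseteq R\subseteq X\cup Z$ and $R\cap Z\subseteq W$.

\medskip
\textbf{Sufficiency.} Suppose $W$ d-separates $u$ from $Z'$. Take a Markov distribution with $y\perp X\mid Z$. It satisfies $u\perp Z'\mid W$.

If $v=y$, then $W=R$. Weak union and decomposition give $u\perp v\mid R\cup Z'$. Contraction and decomposition then give $u\perp v\mid R$.

If $u=y$, weak union gives $u\perp X\setminus W\mid W\cup Z'$. Contraction and decomposition give $u\perp X\setminus W\mid W$. The set $X\setminus W$ contains $v$ and $R\setminus W$, so again $u\perp v\mid R$. In both cases the link is inessential.

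\medskip
\textbf{Necessity.} Suppose $u$ is d-connected to $Z'$ given $W$. We build a finite witness for $e$ in which $y$ is a function of $Z$, so that $y\perp X\mid Z$ holds trivially. Variables are tuples of bits, sums are modulo two, and unused variables are constant.

If $v\in\An(Z)$, let $u$ be a fair bit. Copy it to $v$, and on along a directed path into $Z$. All variables are functions of $Z$. The variables in $R$ are constant, so the link is essential.

Now let $v\notin\An(Z)$. Take a d-connecting walk from $u$ to some $z\in Z'$ that does not return to $u$. The walk avoids $v$, since $v\notin\An(\{u\}\cup W\cup Z)$. Its collider occurrences $c_1,\dots,c_k$ divide it into $k+1$ segments, numbered from $0$. Each segment consists of two directed branches, possibly trivial, that leave a common top.

Let the top of segment $j$ draw an independent fair bit $t_j$. Copy it down both branches, using a new coordinate at each occurrence other than a collider. The collider $c_j$ stores only
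\[
s_j=t_{j-1}+t_j .
\]
Thus $u$ stores $t_0$, the endpoint $z$ stores $t_k$, and members of $W$ store only bits $s_j$. Note that $t_0$ is independent of $(s_1,\dots,s_k)$.

\emph{Case 1: $v=y$.} Here $W=R$, so $y$ can compute $t_0+\sum_j s_j=t_k$ from its parents. Let it store this bit, which is a function of $Z$. Given $R$, the bit $t_0$ is still fair and determines $y$. So the link is essential.

\emph{Case 2: $u=y$.} Let $E=\{j:c_j\notin\An(Z)\}$. For $j\notin E$, copy $s_j$ along a directed path into $Z$. For $j\in E$, the definition of $W$ gives $c_j\in\An(y)$. Copy $s_j$ along a directed path toward $y$, as far as the parent of $y$ on that path. Let
\[
t^*=t_0+\sum_{j\in E}s_j=t_k+\sum_{j\notin E}s_j .
\]

If $E$ is empty, $y$ already stores $t^*$. Otherwise $y\notin\An(Z)$. The first link of the walk must then point into $y$. If it did not, $y$ would be a proper ancestor of $c_1\in\An(Z\cup\{y\})$, which is impossible. So $y$ receives $t_0$ from a parent and passes it to no other variable of the walk. We let $y$ store $t^*$ in place of $t_0$.

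Any other coordinate of $y$ is a copy of some $s_j$ with $j\notin E$. Hence $y$ is a function of $Z$.

Finally, let $v$ copy $t^*$ from $y$. The walk and the copying paths lie in $\An(Z\cup\{y\})$, so they avoid $v$ and $R\setminus W$. The variables in $R$ are therefore functions of $(s_1,\dots,s_k)$. Given $R$, the bit $t^*$ is still fair, and the link is essential.

\medskip
Lemma~\ref{lem:link} now gives the theorem. Its other witnesses can be taken binary, so the counterexample has finite state spaces.
\end{proof}

\section*{References}
\begin{description}[font=\normalfont,itemsep=1pt,parsep=0pt]
\item Bouckaert, R. R. (1995). \emph{Bayesian Belief Networks: From Construction to Inference}. PhD thesis, Utrecht University.
\item Drton, M., Henckel, L., Hollering, B., and Misra, P. (2024). Faithlessness in Gaussian graphical models. Preprint.
\item Faller, P. M. and Janzing, D. (2026). On different notions of redundancy in conditional-independence-based discovery of graphical models. \emph{AISTATS}. arXiv:2502.08531.
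\item Geiger, D. and Pearl, J. (1990). On the logic of causal models. \emph{Uncertainty in Artificial Intelligence 4}.
\item Li, C. T. (2023). Undecidability of network coding, conditional information inequalities, and conditional independence implication. \emph{IEEE Transactions on Information Theory}, 69.
\item Meek, C. (1995). Strong completeness and faithfulness in Bayesian networks. \emph{UAI}.
\item Pe\~na, J. M. (2007). Reading dependencies from polytree-like Bayesian networks. \emph{UAI}. arXiv:1206.5263.
\item Pe\~na, J. M. (2013). Reading dependencies from covariance graphs. \emph{International Journal of Approximate Reasoning}, 54.
\item Richardson, T. S., Evans, R. J., Robins, J. M., and Shpitser, I. (2023). Nested Markov properties for acyclic directed mixed graphs. \emph{Annals of Statistics}, 51.
\item Robins, J. M. (1986). A new approach to causal inference in mortality studies with a sustained exposure period. \emph{Mathematical Modelling}, 7.
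\item Sadeghi, K. (2017). Faithfulness of probability distributions and graphs. \emph{Journal of Machine Learning Research}, 18.
\item Shachter, R. D. (1998). Bayes-Ball: The rational pastime. \emph{UAI}.
\item Studen\'y, M. (1992). Conditional independence relations have no finite complete characterization. \emph{Transactions of the 11th Prague Conference}.
\item Tian, J. and Pearl, J. (2002). On the testable implications of causal models with hidden variables. \emph{UAI}.
\item Uhler, C., Raskutti, G., B\"uhlmann, P., and Yu, B. (2013). Geometry of the faithfulness assumption in causal inference. \emph{Annals of Statistics}, 41.
\item Verma, T. and Pearl, J. (1990a). Causal networks: Semantics and expressiveness. \emph{Uncertainty in Artificial Intelligence 4}.
\item Verma, T. and Pearl, J. (1990b). Equivalence and synthesis of causal models. \emph{UAI}.
\item Zhang, J. and Spirtes, P. (2008). Detection of unfaithfulness and robust causal inference. \emph{Minds and Machines}, 18.
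\end{description}

\end{document}
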